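\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\uF}{\underline{F}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\Gm}{\Gamma}
\newcommand{\phb}{\overline{\phi}}
\newcommand{\spl}{\mathrm{sp}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\spf}{spf}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
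\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Multicurves and equivariant infinite loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a compact abelian Lie group and let $F$ be any even Landweber exact $A$-spectrum. We compute the complex oriented equivariant homology of all the spaces $\Omega^\infty\Sigma^nF$, and express the answer in terms of equivariant formal groups. The case of $K$-theory is Strickland's description of the stable Grassmannian. The homology is always flat. For finite $A$ and countable coefficients we determine exactly when it is projective; for elliptic cohomology this depends on the presence of supersingular curves.
\end{abstract}

\maketitle

\section{Introduction}

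Let $A$ be a compact abelian Lie group, and let $\CU$ be a complete complex $A$-universe. A periodically orientable $A$-ring spectrum $E$ has an equivariant formal group $C_E=\spf(E^0P\CU)$ over $S_E=\spec(E^0)$, with a homomorphism $\phi\colon A^*\to C_E$. For finite $A$ this is a formal multicurve, and Strickland \cite{St} uses it to describe the homology and cohomology of various spaces. The central examples, building on work of Cole, Greenlees and Kriz \cite{CGK}, are the infinite Grassmannians. For the stable Grassmannian the result is
\begin{equation}\label{eq-St}
 \spec(E_0\widetilde G\CU)=\Map(C_E,\mathbb{G}_m).
\end{equation}
The space $\widetilde G\CU$ represents equivariant $K$-theory. Our aim is to extend \eqref{eq-St} to the spaces representing an arbitrary Landweber exact theory.

For the trivial group the main facts are these.
\begin{itemize}
\item[(a)] The identity components of the even spaces of $MU$ have polynomial integral homology, on even generators \cite{Wi,RW}.
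\item[(b)] The $MU$-homology of the even spaces is the Hopf ring generated by classes $[a]$ for $a\in MU^*$ and by the homology of $\mathbb{C}P^\infty$, subject only to the relation comparing the two formal group laws. This is the theorem of Ravenel and Wilson \cite[Section 4]{RW}.
\item[(c)] Hopkins and Hunton \cite{HH} extended these results to Landweber exact theories.
\item[(d)] The answer can be organised as a splitting principle, using maps from products of projective spaces. This viewpoint is due to Kashiwabara \cite{Ka}, and in algebraic cobordism to Vishik \cite{Vi}.
\end{itemize}
The proofs of (a) and (b) use induction on the degree and a count of generators. Neither is available equivariantly, because the coefficient ring of $MU_A$ is not bounded below and is not of finite type. The equivariant stable theory is well developed: Hausmann \cite{Ha} identified that ring with the equivariant Lazard ring, Groenjes \cite{Gr} computed $E_*MU_A$, and Li \cite{Li} proved an exact functor theorem. Hill and Hopkins \cite{HiH} treat the unstable problem for Real bordism, which is a different spectrum.

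We call an $MU_A$-module up to homotopy \emph{exact} if it is even and Landweber exact; see Definition~\ref{defn-exact}. Examples include $MU_A$, $KU_A$, and equivariant Morava $E$-theory. We write $\uF_n=\Omega^\infty\Sigma^nF$. As in \cite{St}, homology is equivariant and unreduced, and the group is omitted from the notation.

\begin{theorem}\label{thm-main}
Let $E$ be a complex oriented $A$-ring spectrum and let $F$ be exact.
\begin{itemize}
\item[(a)] For every $n\in\Z$, the $E_*$-module $E_*\uF_n$ is flat and equal to $E_*\ot_{MU_*}MU_*\uF_n$.
\item[(b)] For even $n$, the natural map
\[ \colim_{P\CU^m\to\uF_n}E_*(P\CU^m)\longrightarrow E_*\uF_n \]
is an isomorphism. Here $m\geq0$ varies, and the indexing category is formed in the homotopy category of $A$-spaces.
\item[(c)] For odd $n$, the ring $E_*\uF_n$ is the exterior algebra on the suspended indecomposables of $E_*\uF_{n-1}$.
\end{itemize}
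\end{theorem}

Exactness is also necessary, in the sense of Remark~\ref{rem-converse}. To state the result geometrically, call a map $C^n\to C^m$ \emph{affine} if its components have the form $\phi(\al)+\sum_in_ia_i$ with $\al\in A^*$ and $n_i\in\Z$. Such a formula makes sense for both $C_E$ and $C_F$.

\begin{theorem}\label{thm-schemes}
Let $E$ and $F$ be periodically orientable ring spectra, with $F$ exact.
\begin{itemize}
\item[(a)] The $R$-points of $\spec(E_0\uF_0)$, for an $E_0$-algebra $R$, are the systems of homomorphisms
\[ (\CO_{C_F^n},+)\longrightarrow\CO_{C_E^n\times_{S_E}\spec(R)}^\times\qquad(n\geq0) \]
that commute with affine maps.
\item[(b)] The indecomposables of $E_0\uF_0$ form the ring of functions on the scheme $\Hom(C_E,C_F)$ over $S_E\times S_F$ of homomorphisms compatible with $\phi$. This scheme is flat over $S_E$.
\item[(c)] $E_0\uF_0$ is the initial Hopf ring $K$ over $E_0$ with ring maps $F^0Z\to\Coalg(E_0Z,K)$ that are natural as $Z$ runs over finite products of finite-dimensional projective spaces. It is generated as a Hopf ring by the classes $[a]$ for $a\in F^0$ and the image of $E_0P\CU$ under a coordinate.
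\end{itemize}
\end{theorem}

Example~\ref{eg-K} recovers \eqref{eq-St} from (a). We also obtain a classification of unstable operations (Corollary~\ref{cor-ops}).

To dualise and obtain cohomology in all degrees, one wants projective homology. Here there is an obstruction with no nonequivariant counterpart. Let $I_{p,h}=(p,v_1,\dots,v_{h-1})$. For a group $B$, let $J_p\leq\pi_*^BMU_B$ be the ideal generated by the Euler classes of the characters of order $p$.

\begin{theorem}\label{thm-proj}
Let $A$ be finite, let $\Bbbk$ be a subring of $\Q$, and let $F$ be an exact spectrum whose homotopy groups are countable $\Bbbk$-modules. Then $\Bbbk\ot MU_*\uF_n$ is projective over $\Bbbk\ot MU_*$ for all $n$ if and only if the following hold for all $B\leq A$.
\begin{itemize}
\item[(i)] $\pi_*^BF$ is free over $\Bbbk$.
\item[(ii)] $\pi_*^BF/I_{p,h}$ is $J_p$-adically separated, for all primes $p$ and all $h\geq1$.
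\end{itemize}
\end{theorem}

For instance, take elliptic cohomology for the Legendre family, with $|A|$ odd. The conditions then hold. If the supersingular curves are removed at one prime dividing $|A|$, then (ii) fails, although every fixed point space still has free homology (Example~\ref{eg-ell}).

We do not treat spaces indexed by representations containing a real sign character, and we prove Theorem~\ref{thm-proj} only for finite groups.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec-flat} gives criteria for flatness and shows that exactness passes to fixed points.
\item Section~\ref{sec-split} studies the colimit in Theorem~\ref{thm-main}(b).
\item Section~\ref{sec-even} treats the even spaces. We use inflation to make one Euler class act invertibly on the error terms, and fixed points to deduce that they vanish. The idea of exploiting all groups simultaneously comes from \cite{Ha}.
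\item Section~\ref{sec-odd} treats the odd spaces and proves Theorem~\ref{thm-schemes}.
\item Section~\ref{sec-lines} examines the indecomposables over the additive group in characteristic $p$.
\item Section~\ref{sec-proj} proves Theorem~\ref{thm-proj} and gives examples.
\end{itemize}

\section{Flat modules and exact spectra}\label{sec-flat}

Subgroups are closed, characters are written additively, and $T^n=(S^1)^n$. The \emph{rank} of $A$ is the least number of generators of $A^*$. The groups of rank at most $r$ are the subgroups of $T^r$, and this class is closed under quotients. We write $\lambda^B$ and $\phi^B$ for the categorical and geometric fixed point functors to $A/B$-spectra, and $\phb^B$ for the underlying spectrum of $\phi^B$. Thus $(\Omega^\infty F)^B=\Omega^\infty\lambda^BF$.

Put $L_A=\pi_*^AMU_A$ and $L=L_1$. We write $+_L$ for the universal formal group law and $LB$ for the nonequivariant ring $MU_*MU$. We use the following facts.
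\begin{itemize}
\item The spectra $MU_A$ form a global commutative ring spectrum \cite[Example 6.1.53]{Sc}. A homomorphism $\rho\colon A'\to A$ gives a ring map $\rho^*MU_A\to MU_{A'}$, functorially, which is an equivalence if $\rho$ is injective. For surjective $\rho$ it is called inflation.
\item $L_A$ is countable, even, and free over $L$ (L\"offler and Comeza\~na; see \cite{Co}).
\item A complex orientation of $E$ is the same as a homotopy ring map $MU_A\to E$ \cite{CGK,Gr}.
\end{itemize}
A \emph{module} means a structured $MU_A$-module, and a \emph{homotopy module} means one in the homotopy category.

A character $\al$ has an Euler class $e_\al\in L_A$ of degree $-2$. If $\al$ is surjective and $M$ is a module, there is a Gysin sequence
\[ \cdots\to\pi^A_{*+2}M\xrightarrow{e_\al}\pi^A_*M\to\pi_*^{\ker\al}M\to\cdots. \]
Let $I_B$ be the ideal generated by the $e_\al$ with $\al\in\ann(B)$, and put $I=I_1$. Embedding $A$ in a torus and using evenness, we see that $L_B=L_A/I_B$. Pullback from $T^2$ gives $e_{\al\pm\beta}\in(e_\al,e_\beta)$. Hence $I_B+(e_\al)=I_{B\cap\ker\al}$.

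Let $W_B$ be the multiplicative set generated by the $e_\al$ with $\al|_B\neq0$. Then $\pi_*^{A/B}\phi^BM=W_B^{-1}\pi_*^AM$. Put $\Phi_B=W_B^{-1}L_B$, which is flat over $L$.

\begin{definition}
A module is \emph{finite free} if it is a finite wedge of even suspensions of $MU_A$. It is \emph{flat} if it is a filtered colimit of finite free modules.
\end{definition}

\begin{lemma}\label{lem-kunneth}
Let $M$ be a module such that $\pi_*^AM$ is flat over $L_A$ and $\pi^B_*M=L_B\ot_{L_A}\pi_*^AM$ for all $B$. If $\pi_*^AM$ is even, then $M$ is flat. If $M=MU\wedge Y$, then $E_*Y=E_*\ot_{L_A}MU_*Y$ for every homotopy module $E$.
\end{lemma}
\begin{proof}
The map $\pi_*^AN\ot_{L_A}\pi_*^AM\to\pi_*^A(N\wedge_{MU}M)$ is a map of homology theories in $N$. It is an isomorphism on the generators $MU\wedge D(A/B_+)$, and hence always. In the even case, apply this to the dual of a compact module $N$. It shows that every map $N\to M$ factors through a finite free module. These are therefore cofinal in the filtered category of compact modules over $M$.

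The last claim holds for structured modules by the above. A homotopy module $E$ is the split coequaliser of $MU\wedge MU\wedge E\rightrightarrows MU\wedge E$, and both sides preserve this coequaliser.
\end{proof}

Flat modules clearly satisfy these hypotheses, so retracts of flat modules are flat. The next lemma is a gluing argument of the kind used in \cite{Li}.

\begin{lemma}\label{lem-strata}
Let $N$ be a connective chain complex of $L_A$-modules. Suppose that $\Phi_B\ot^{\mathbf L}_{L_A}N$ is a flat $\Phi_B$-module in chain degree zero for every $B$. Then $N$ is a flat module in chain degree zero.
\end{lemma}
\begin{proof}
We show that $N\ot^{\mathbf L}U$ is concentrated in degree zero for every $L_B$-module $U$. Subgroups satisfy the descending chain condition, so we may assume this for smaller subgroups. It holds for $W_B^{-1}U$ by hypothesis. The kernel and cokernel of $U\to W_B^{-1}U$ are built by extensions and directed unions from modules killed by a single $e_\al$ with $\al|_B\neq0$. These are $L_{B\cap\ker\al}$-modules, so the claim holds for the kernel and cokernel. As $N$ is connective, it follows for the image, and then for $U$.
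\end{proof}

\begin{corollary}\label{cor-torus}
Let $A$ be a torus. If $\pi_*^BM$ is even and $W_B^{-1}\pi_*^BM$ is flat over $\Phi_B$ for all $B$, then $M$ is flat.
\end{corollary}
\begin{proof}
By the Gysin sequences, the Euler classes of a basis of $\ann(B)$ form a regular sequence on $L_A$ and on $\pi_*^AM$. The quotients are $L_B$ and $\pi_*^BM$. Thus $L_B\ot^{\mathbf L}_{L_A}\pi_*^AM=\pi_*^BM$, and the two lemmas apply.
\end{proof}

The spectrum $MU_A$ is a sequential colimit of Thom spectra over finite Grassmannians, along inclusions of Schubert varieties. Schubert cells are complex representations. By evenness, $MU\wedge MU$ is therefore a sequential colimit of finite free modules along split inclusions. In particular it is flat, and $MU_*MU$ is projective over $L_A$.

\begin{definition}\label{defn-exact}
A homotopy module $F$ is \emph{exact} if $MU\wedge F$ is flat.
\end{definition}

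An exact spectrum is a retract, as a spectrum, of a flat module. The condition holds if $F_*$ is even and $F_*(-)=F_*\ot_{L_A}MU_*(-)$; see \cite[Section 3]{Li}. It is preserved by restriction to subgroups.

\begin{proposition}\label{prop-exact}
Let $A$ be a torus and $F$ a homotopy module. If every $\pi_*^BF$ is even and Landweber exact over $L$, then $F$ is exact.
\end{proposition}
\begin{proof}
The group $\pi_*^B(MU\wedge F)=\pi_*^B(MU\wedge MU)\ot_{L_B}\pi_*^BF$ is even. Inverting $W_B$ gives
\begin{equation}\label{eq-fibre}
 \pi_*(\phb^BMU\wedge\phb^BF)=\Phi_B\ot_LLB\ot_LW_B^{-1}\pi_*^BF,
\end{equation}
which is flat over $\Phi_B$. Now apply Corollary~\ref{cor-torus}.
\end{proof}

\begin{corollary}\label{cor-fixed}
For any $A$, if $F$ is exact then so are $\lambda^BF$ and $\phi^BF$.
\end{corollary}
\begin{proof}
They are homotopy modules by inflation. Using retracts and filtered colimits we may take $F=MU_A$, and using restriction we may take $A$ to be a torus. The homotopy groups at $C/B$ are then $L_C$ and $W_B^{-1}L_C$. These are even and flat over $L$.
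\end{proof}

\section{The splitting map}\label{sec-split}

Let $\CP$ be the full subcategory of the homotopy category of $A$-spaces on the products $Z=PV_1\times\dots\times PV_n$, where $n\geq0$ and the $V_i$ are nonzero finite-dimensional representations. Each $MU\wedge Z_+$ is finite free. Let $\CT$ be the full subcategory on the spaces $P\CU^n$.

Equivariant line bundles on $Y$ are classified by $H^2(Y_{hA})$. A morphism $P\CU^n\to P\CU^m$ is therefore the same as a homomorphism $A\times T^n\to T^m$, and every morphism of $\CP$ extends to a morphism of $\CT$. Write $\tau_i$ for the standard characters of $T^n$. Then $Z$ is the quotient of $\prod_iS(V_i\ot\tau_i)$ by a free action of $T^n$. The Gysin sequences of these spheres give
\begin{equation}\label{eq-Z}
 MU^*Z=L_{A\times T^n}/(y_1,\dots,y_n),\qquad y_i=\prod_\al e_{\al+\tau_i},
\end{equation}
where $\al$ runs over the characters of $V_i$ with multiplicity.

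\begin{definition}
For an $A$-spectrum $E$ and an $A$-space $Y$, put
\[ E^{\spl}_*Y=\colim_{Z\in\CP,\ z\in[Z,Y]^A}E_*Z. \]
We write $[z,c]$ for the class of $c\in E_*Z$. The \emph{splitting map} $\theta^E(Y)\colon E_*^{\spl}Y\to E_*Y$ sends $[z,c]$ to $z_*c$. We omit $E$ when it is $MU$.
\end{definition}

This map is natural in $E$ and $Y$, and commutes with filtered colimits in each. The colimit makes sense for any presheaf $\Psi$ on $\CP$ in place of $[-,Y]^A$. The map
\begin{equation}\label{eq-prod}
 MU_*^{\spl}(\Psi)\ot_{L_A}MU_*^{\spl}(\Psi')\to MU_*^{\spl}(\Psi\times\Psi')
\end{equation}
is an isomorphism, since this holds for representable presheaves and both sides preserve colimits in each variable. So $MU_*^{\spl}$ takes presheaves of rings to Hopf rings.

\begin{lemma}\label{lem-trivial}
If $A=1$ and $F$ is finite free, then $\theta(\uF_0)$ is an isomorphism.
\end{lemma}
\begin{proof}
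By \eqref{eq-prod} it suffices to treat the even spaces of $MU$. The formula for the Euler class of a tensor product holds in the presheaf $MU^*(-)$. Hence the Ravenel--Wilson relation holds in the Hopf ring $MU_*^{\spl}(\underline{MU}_{2*})$, which thus receives a map from their algebraic Hopf ring. This map is surjective, because $MU^*Z$ is generated over $L$ by Euler classes. Its composite with $\theta$ is an isomorphism by \cite{RW}.
\end{proof}

\begin{lemma}\label{lem-fix}
The map $W_B^{-1}\theta(Y)$ is isomorphic to the map $\theta^{\phi^BMU}(Y^B)$ for the group $A/B$.
\end{lemma}
\begin{proof}
We have $W_B^{-1}MU_*Y=(\phi^BMU)_*Y^B$, and similarly for $Z$. An object of $\CP_{A/B}$ over $Y^B$ is an object of $\CP_A$ over $Y$, which gives a map of colimits. Conversely, for $Z\in\CP_A$ the space $Z^B$ is a finite disjoint union of objects of $\CP_{A/B}$. Restricting $z$ to these components defines the inverse.
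\end{proof}

We next compare $\CP$ with $\CT$. The point is an automatic continuity property, like the one in \cite{Vi}.

\begin{lemma}\label{lem-cts}
Let $F$ be a homotopy module. Let $G$ be a presheaf on $\CT$ of graded modules over $n\mapsto L_{A\times T^n}$, with a natural linear map $G(n)\to F^*(P\CU^n)$. Suppose that this induces $G(n)/(y_1,\dots,y_n)\cong F^*Z$ for every $Z$ as above. Then
\[ \colim_{n,\ g\in G^0(n)}MU_*(P\CU^n)\cong MU_*^{\spl}\uF_0. \]
In particular this holds for $G(n)=F^*(P\CU^n)$.
\end{lemma}
\begin{proof}
There is a map from left to right, because $P\CU^n$ is a union of objects of $\CP$. We define the inverse by sending $[z,c]$ to $[g,c]$, where $g$ lifts $z$. Morphisms of $\CP$ extend to $\CT$, so it remains only to check independence of $g$.

It suffices to compare $g$ with $g+y_1h$. Let $\al_1,\dots,\al_d$ be the characters of $V_1$. Let $\iota\colon P\CU^n\to P\CU^{n+d}$ be the graph of $(\al_l+\tau_1)_l$, and let $\pi$ be the projection back to $P\CU^n$. Put
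\[ u=\prod_{l=1}^de_{\tau_{n+l}},\qquad w=\pi^*g+u\,\pi^*h. \]
Then $\iota^*w=g+y_1h$ and $\iota^*\pi^*g=g$. Moreover, $w$ and $\pi^*g$ agree on each of the $d$ faces where one of the new line bundles is trivial.

The quotient of $MU_*(P\CU^{n+d})$ by the homology of these faces is free, and its dual is the ideal generated by $u$. Since $\iota^*u=y_1$ vanishes on $Z$, the class $\iota_*c$ is a sum of classes from the faces. Therefore
\[ [g+y_1h,c]=[w,\iota_*c]=[\pi^*g,\iota_*c]=[g,c].\qedhere \]
\end{proof}

A finite free module $F$ is defined for all groups at once. For such $F$ we can use an indexing category that does not depend on $A$.

\begin{lemma}\label{lem-global}
If $F$ is finite free, then
\[ MU_*^{\spl}\uF_0=\colim_{m,\ g\in\pi_0^{T^m}F}MU_*(P\CU^m), \]
where the morphisms in the indexing category are homomorphisms of tori.
\end{lemma}
\begin{proof}
By \eqref{eq-Z}, Lemma~\ref{lem-cts} applies to $G(n)=\pi_*^{A\times T^n}F$. By transitivity of Kan extensions, it suffices to show that $\pi_0^BF=\colim_{B\to T^m}\pi_0^{T^m}F$ as sets, for each $B$ (compare \cite{Ha}).

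Choose an embedding $B\leq T^m$. Every homomorphism from $B$ to a torus extends over $T^m$, so $\pi_0^{T^m}F$ surjects onto both sides. Two elements with the same restriction to $B$ have the form $g$ and $g+\sum_{l=1}^de_{\al_l}h_l$ with $\al_l\in\ann(B)$. They are the pullbacks of $g+\sum_le_{\tau_{m+l}}h_l$ along two homomorphisms $T^m\to T^{m+d}$ that agree on $B$. So they are equal in the colimit.
\end{proof}

\section{The even spaces}\label{sec-even}

\begin{theorem}\label{thm-even}
If $F$ is exact, then $MU\wedge(\uF_0)_+$ is flat and $\theta(\uF_0)$ is an isomorphism.
\end{theorem}

By Lemma~\ref{lem-kunneth}, this implies that $\theta^E(\uF_0)$ is an isomorphism for every homotopy module $E$. With Lemma~\ref{lem-cts} it gives Theorem~\ref{thm-main} for even $n$. We will argue by induction on the rank, using the following step.

\begin{proposition}\label{prop-local}
Let $A=A'\times A''$ with $1\neq A''\leq S^1$, and let $\tau$ be the character given by projection to $A''$. Suppose that Theorem~\ref{thm-even} holds for $A'$. Then $e_\tau$ acts bijectively on the kernel and cokernel of $\theta^E(\uF_0)$, for all exact $E$ and $F$.
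\end{proposition}
\begin{proof}
Up to the Thom isomorphism, $e_\tau$ is induced by $S^0\to S^\tau$. The conclusion therefore passes to retracts and filtered colimits of spectra in $E$ and $F$. We may thus take $E=MU$ and $F$ finite free. Write $e=e_\tau$, and call an $L_A$-module \emph{local} if $e$ acts bijectively. Local modules are closed under kernels, colimits and extensions.

First, $e$ and $e^2$ have the same annihilator in $L_A$. If $A''=S^1$ then $e$ is regular. If $A''$ has order $n$, then $0=e_{n\tau}=ne+e^2w$ for some $w$, and $L_A$ is torsion-free. The same property follows for flat $L_A$-modules. Hence an $e$-divisible submodule of a flat module is local.

Let $Y_A$ be either $\uF_0$ or $P\CU^m$, and let $Y_{A'}$ be the corresponding space for $A'$, with $A''$ acting trivially. Inflation gives an $A$-map $j\colon Y_{A'}\to Y_A$, which is an $A'$-equivalence. The circle $S(\tau)$ is built from cells of type $A/A'$, so the cofibre of $j$ has local homology. The homology of the source is
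\[ MU_*Y_{A'}=L_A\ot_{L_{A'}}(MU_{A'})_*Y_{A'}, \]
which is flat. The kernel of $j_*$ is a quotient of a local module and lies in a flat module, so it is local. The long exact sequence shows that the cokernel is local too. For $Y=P\CU^m$ the kernel is zero, as inclusions of projective spaces are injective in homology.

The maps $P\CU^m\to\uF_0$ in Lemma~\ref{lem-global} commute with $j$, by functoriality of inflation. Taking the colimit of $j_*$ therefore gives the top row of a diagram with exact rows
\[ \begin{array}{ccccccccccc}
0&\to&N_P&\to&P'&\to&MU_*^{\spl}\uF_0&\to&P''&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
0&\to&N_M&\to&M'&\xrightarrow{j_*}&MU_*\uF_0&\to&M''&\to&0.
\end{array} \]
The map $P'\to M'$ is an isomorphism by hypothesis. We have seen that $N_M$ and $M''$ are local, and $P''$ is a colimit of local modules. The module $N_P$ is a quotient of the first derived colimit of those same local modules. It lies in the flat module $P'$, so it is local. The claim now follows from the exact sequence
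\[ 0\to N_M/N_P\to\ker\theta\to P''\to M''\to\cok\theta\to0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-even}]
We may take $F$ finite free; put $X=\uF_0$. The case of rank zero is Lemma~\ref{lem-trivial} together with Wilson's theorem. Suppose that the result holds for rank less than $r$, and let $A$ have rank $r$.

Let $N$ be the kernel or cokernel of $\theta(X)$, and suppose that $N\neq0$. Choose $B$ minimal such that $I_B$ kills some nonzero $y\in N$; this is possible because $I_A=0$. If $\al|_B\neq0$, then $e_\al$ kills no nonzero multiple of $y$, since that multiple would be killed by $I_{B\cap\ker\al}$. Hence $y\neq0$ in $W_B^{-1}N$.

By Lemma~\ref{lem-fix}, $W_B^{-1}N$ is the kernel or cokernel of $\theta^{\phi^BMU}(\Omega^\infty\lambda^BF)$. Both spectra here are exact, by Corollary~\ref{cor-fixed}. If $B=A$, this module is zero by the case of rank zero. Otherwise $A/B$ splits as in Proposition~\ref{prop-local}, with first factor of rank less than $r$. Then some $e_\tau\in I_B$ acts bijectively on $W_B^{-1}N$, although it kills $y$. Both cases are contradictions, so $\theta(X)$ is an isomorphism for every group of rank at most $r$.

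Now take $A=T^r$ and $M=MU\wedge X_+$. We have shown that $\pi_*^BM$ is a colimit of even groups, for every $B\leq A$. Also
\[ W_B^{-1}\pi_*^BM=\Phi_B\ot_LMU_*(X^B). \]
Since $L_B$ is even and free over $L$, the space $X^B$ is a weak product of even spaces of $MU$. This module is therefore free, by Wilson's theorem. Corollary~\ref{cor-torus} shows that $M$ is flat. The same follows for all groups of rank $r$ by restriction.
\end{proof}

\begin{remark}\label{rem-converse}
Conversely, let $F$ be a homotopy module such that all the modules $MU\wedge(\uF_{2d})_+$ are flat. The Thom isomorphism gives $F=\colim_V\Sigma^{-V}\Sigma^\infty\uF_{2\dim V}$, where $V$ runs over complex representations. So $MU\wedge F$ is flat and $F$ is exact.
\end{remark}

\section{Indecomposables, odd spaces and operations}\label{sec-odd}

For an augmented algebra with augmentation ideal $J$, we write $Q=J/J^2$. We augment $MU_*\uF_{2d}$ by the counit, and put
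\[ Q(F)=\bigoplus_dQ\,MU_*\uF_{2d},\qquad\Gm_A=Q(MU_A). \]

\begin{proposition}\label{prop-Q}
Let $F$ be exact. Then $Q(F)$ is generated by symbols $z\ot c$, with $z\in F^{2d}Z$ and $c\in MU_*Z$. The only relations are additivity in $z$, $L_A$-linearity in $c$, and $h^*z\ot c=z\ot h_*c$ for morphisms $h$ of $\CP$. Thus $\Gm_A$ is an $L_A$-bimodule, acting on the left through $c$ and on the right through $z$, and
\[ Q(F)=\Gm_A\ot_{L_A}F_*. \]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm-even}, a linear map $MU_*\uF_{2d}\to N$ is a natural family of functions $F^{2d}Z\to\Hom(MU_*Z,N)$. The product is given by
\begin{equation}\label{eq-star}
 [z,c]\,[z',c']=[\pi_1^*z+\pi_2^*z',\,c\times c'].
\end{equation}
Using the diagonal of $Z$, we see that the map is a derivation at the augmentation if and only if these functions are additive. This gives the presentation. The last claim follows from $F^*Z=MU^*Z\ot_{L_A}F_*$.
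\end{proof}

\begin{proposition}\label{prop-odd}
Let $F$ be exact and $H=MU_*\uF_0$. Then $QH$ is flat over $L_A$, and $MU_*\uF_1$ is the exterior algebra on $\Sigma QH$.
\end{proposition}
\begin{proof}
We may take $F$ finite free. Since $H$ is flat, its cotangent complex over $L_A$ commutes with base change. Each $\Phi_B\ot_{L_A}H=\Phi_B\ot_LMU_*(\uF_0^B)$ is a localised polynomial algebra. Lemma~\ref{lem-strata} therefore shows that the cotangent complex at the augmentation is a flat module, namely $QH$. By Quillen's theorem \cite[Theorem 6.13]{Qu}, this implies that $\Tor^H(L_A,L_A)$ is the exterior algebra on $QH$.

All fixed point spaces of $\uF_1$ are connected, so $\uF_1=B\uF_0$. The bar spectral sequence is multiplicative and its $E^2$-term is generated in filtration one, so it collapses. Thus $MU_*\uF_1$ has an exhaustive increasing filtration with flat quotients $\Lambda^s(\Sigma QH)$. It is then torsion-free, so the suspension classes square to zero. The resulting map from the exterior algebra is an isomorphism on associated graded groups.
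\end{proof}

This description is compatible with restriction to subgroups. Lemma~\ref{lem-kunneth} therefore applies to $MU\wedge(\uF_1)_+$, and the proof of Theorem~\ref{thm-main} is complete.

\begin{proof}[Proof of Theorem~\ref{thm-schemes}]
By Theorem~\ref{thm-main}(b), a linear map $E_0\uF_0\to R$ is a family of functions $F^0(P\CU^n)\to\Hom(E_0P\CU^n,R)$, natural on $\CT$. The morphisms of $\CT$ induce the affine maps. By \eqref{eq-star}, ring maps correspond to families that send $0$ to $1$ and sums to products. This proves (a).

The product of $F$ makes $QE_0\uF_0$ a ring, with $(z\ot c)(z'\ot c')=(z\times z')\ot(c\times c')$. By Proposition~\ref{prop-Q}, its $R$-points are the natural ring maps $F^0Z\to R\ot_{E_0}E^0Z$. For $Z$ a point we get an $R$-point of $S_F$, and the spaces $PV$ give a map $h\colon C_E\to C_F$ over $R$. These determine the rest, by the K\"unneth isomorphism. Naturality says that $h$ is a homomorphism compatible with $\phi$. Conversely, such an $h$ pulls a coordinate back to a multiple of a coordinate. It thus sends $\spec(E^0PV)$ into $\spec(F^0PV)$ and defines a natural family. With Proposition~\ref{prop-odd}, this proves (b).

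For (c), coalgebra maps $E_0\uF_0\to K$ are natural functions $F^0Z\to\Coalg(E_0Z,K)$. By \eqref{eq-prod}, such a map preserves the Hopf ring structure if and only if these functions are ring maps. The claim about generators holds because $F^0Z$ is generated over $F^0$ by Euler classes of line bundles.
\end{proof}

\begin{example}\label{eg-K}
The spectrum $KU_A$ is exact, by Proposition~\ref{prop-exact} and restriction from a torus. In Lemma~\ref{lem-cts} we can take $G^0(n)$ to be the representation ring $R(A\times T^n)$. This is the free abelian group on $\CT(P\CU^n,P\CU)$. By the Yoneda lemma, a system as in Theorem~\ref{thm-schemes}(a) is then a single invertible function on $C_E$. This recovers \eqref{eq-St}.
\end{example}

\begin{corollary}\label{cor-ops}
Let $F$ be exact with $F_*$ countable, and let $E$ be a homotopy module with $E_*$ even. Every natural transformation of set-valued functors $F^{2d}\to E^{2d'}$ on $\CP$ extends uniquely to all $A$-CW complexes. If $E$ and $F$ are periodically orientable rings, then ring operations $F^0\to E^0$ correspond to maps $g\colon S_E\to S_F$ together with homomorphisms $C_E\to g^*C_F$ compatible with $\phi$.
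\end{corollary}
\begin{proof}
The first claim passes to retracts of spectra, so we may replace $E$ by the even module $MU\wedge E$. The flat module $MU\wedge(\uF_{2d})_+$ has countable homotopy, so it is a sequential colimit of finite free modules. The $\lim^1$ term in the Milnor sequence vanishes in even degrees. Thus, in even degrees,
\[ E^*\uF_{2d}=\Hom_{L_A}(MU_*\uF_{2d},E_*)=\lim_{(Z,z)}E^*Z. \]
Applying this also to $F\vee F$ shows that additivity and multiplicativity can be tested on $\CP$. The second claim follows as in Theorem~\ref{thm-schemes}(b).
\end{proof}

For $A=1$, compare the description of ring operations in \cite{BT}.

\section{Additive lines}\label{sec-lines}

From now on $A$ is finite.

\begin{definition}
A \emph{line} is a graded ring map $L_A\to k[t]$ that is nonzero on $I$, where $k=\F_q$ is a finite field of characteristic $p$ and $|t|=-2$.
\end{definition}

In $L_{T^2}$, the element $e_{\tau_1+\tau_2}-e_{\tau_1}-e_{\tau_2}$ is $e_{\tau_1}e_{\tau_2}$ times an element of positive degree. The ring $k[t]\ot_{L_A}MU^*Z$ vanishes in positive degrees, so Euler classes are additive there. In particular $e_\al\mapsto v(\al)t$ for a homomorphism $v\colon A^*\to k$. The line factors through $L_B$, where $\ann(B)=\ker v$.

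In this section we restrict to that subgroup. Thus $v$ is injective, $A$ is a nontrivial elementary abelian $p$-group, and $I=J_p$. The $I$-adic completion of $L_A$ is $L[\![\xi_1,\dots,\xi_r]\!]/([p](\xi_i))$. This shows that every injective $v$ arises from a line.

Let $\Gm$ be the $k\ot L$-algebra generated by the coefficients of a series $f(x)=\sum_{i\geq1}b_ix^i$, subject to $f(x+y)=f(x)+_Lf(y)$. Give $b_i$ weight $i$. The part $\Gm^m$ of weight $m$ is finitely presented over $L$. It is an $LB$-comodule, with strict isomorphisms acting on $f$ by composition. Passing to indecomposables in the Ravenel--Wilson theorem gives $\Gm=k\ot_L\Gm_1$.

For exact $F$, put $Q_t(F)=k[t]\ot_{L_A}Q(F)$. This is flat over $k[t]$. The spaces $Z$ with trivial action give a map
\begin{equation}\label{eq-generic}
 (\Gm\ot_LF_*)[t]\to Q_t(F).
\end{equation}
It becomes an isomorphism on inverting $t$, by Proposition~\ref{prop-Q} applied to $\lambda^AF$.

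\begin{theorem}\label{thm-line}
Let $F$ be exact. Then $Q_t(F)$ is $t$-adically separated if and only if $F_*/I_{p,h}$ is $I$-adically separated for all $h\geq1$.
\end{theorem}

We need three lemmas. The first is modelled on Carlsson's splitting argument for the cohomology of $B\Z/2$ \cite{Ca}.

\begin{lemma}\label{lem-digits}
Let $R$ be a $k\ot L$-algebra with an ideal $\mathfrak n$ such that $\mathfrak n^j=0$. Let $\psi\colon(k,+)\to(\mathfrak n,+_L)$ be a homomorphism. Then for some $w$ there is a $k\ot L$-linear map $\ell\colon\Gm[t]/t^w\to R$ such that
\[ \ell\Big(\prod_if(a_it)\Big)=\prod_i\psi(a_i) \]
for all finite lists of elements $a_i\in k$, including the empty list.
\end{lemma}
\begin{proof}
Represent $\psi$ by a polynomial in $\mathfrak n[X]$ of degree less than $q$. The series $\sigma(x)=\sum_{n\geq0}x^{q^n}$ is $k$-linear and satisfies $\sigma-\sigma^q=x$. Define an algebra map $\nu\colon(k\ot L)[b_1,b_2,\dots]\to R$ by $\nu f(x)=\psi(\sigma(x))$. Call an integer \emph{small} if it is a sum of at most $jq$ powers of $q$. A monomial in the $b_i$ with nonzero image has fewer than $j$ factors, and so has small weight.

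The polynomial $\psi(X+Y)-(\psi(X)+_L\psi(Y))$ has degree less than $jq$ and vanishes on $k^2$. It thus equals $(X-X^q)P+(Y-Y^q)P'$, with $P$ and $P'$ of degree less than $jq$. So $\nu$ sends the defining relation of $\Gm$ to
\[ x\,P(\sigma(x),\sigma(y))+y\,P'(\sigma(x),\sigma(y)). \]
It follows that $\nu$ kills the weight $m$ part of the ideal of relations unless $m-1$ is a sum of two small integers. Fix $N>2jq$. A sum of powers of $q$ that is congruent to $-1$ modulo $q^N$ has at least $N$ terms. Hence $\nu$ induces a linear map $\nu_m\colon\Gm^m\to R$ whenever $q^N$ divides $m$. Extend this by zero on other weights, and put
\[ \ell\Big(\sum_m\gamma_mt^m\Big)=\sum_{i=0}^{q-1}\nu_{iq^N}(\gamma_{iq^N}). \]

Write $\prod_i\psi(a_iX)=P_0+(X-X^q)P_1$, with $\deg P_0<q$ and $\deg P_1<jq$. Then $\nu$ sends $\prod_if(a_it)$ to $P_0(\sigma(t))+tP_1(\sigma(t))$. The second term has no exponents divisible by $q^N$. For $0\leq i,i'<q$, the coefficient of $t^{iq^N}$ in $\sigma(t)^{i'}$ is $\delta_{ii'}$, since no carries occur in base $q$. So $\ell$ takes the value $P_0(1)=\prod_i\psi(a_i)$.
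\end{proof}

\begin{construction}\label{cons-kappa}
We have $[p](f(x))=0$. Completing at the augmentation ideal therefore gives an $L$-algebra map
\[ \chi\colon L_{A\times T^n}\to\Gm[\![t,x_1,\dots,x_n]\!],\qquad
 e_{\al+\sum n_i\tau_i}\mapsto f\Big(v(\al)t+\sum_in_ix_i\Big). \]
As $x$ divides $f(x)$, equation \eqref{eq-Z} shows that $\chi$ induces natural ring maps
\[ MU^*Z\to\Gm[\![t]\!]\ot_{k[t]}\big(k[t]\ot_{L_A}MU^*Z\big). \]
The formula $\kappa(z\ot c)=\langle c,\chi(z)\rangle$ then defines a map $\kappa\colon Q_t(MU)\to\Gm[\![t]\!]$. It is $k[t]$-linear, and right $L_A$-linear when $L_A$ acts on the target through $\chi$. It sends the image of $\gamma\ot a$ under \eqref{eq-generic} to $\gamma\chi(a)$.
\end{construction}

\begin{lemma}\label{lem-leading}
Given $m_0\leq m_1$ and $j$, there is a $w$ with the following property. Let $g_m\in\Gm^m\ot_LL_A$ for $m_0\leq m\leq m_1$. If $\kappa(\sum_mt^mg_m)$ is divisible by $t^w$, then $g_{m_0}$ vanishes in $\Gm^{m_0}\ot_LL_A/I^j$.
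\end{lemma}
\begin{proof}
Put $R=k\ot L_A/I^j$, and let $\mathfrak n=IR$. Compose $\al\mapsto e_\al$ with an additive retraction $k\to A^*$ of $v$, and apply Lemma~\ref{lem-digits}. We obtain $\ell\colon\Gm[t]/t^{w'}\to R$. Modulo any power of $I$, the ring $L_A$ is spanned over $L$ by monomials in Euler classes. Hence $\ell\chi$ is the natural map $L_A\to R$.

Choose a power $s$ of $q$ with $s>m_1$. Let $f'$ and $f''$ be the two copies of $f$ over $\Gm\ot_{k\ot L}\Gm$, and let $\Delta$ be the map from $\Gm$ that classifies $f'(x)+_Lf''(x^s)$. Then $\Delta(\gamma)=\gamma\ot1$ in weights at most $m_1$, and
\[ \Delta\chi(e_\al)=f'(v(\al)t)+_Lf''(v(\al)t^s). \]
The part of $\Delta\kappa(\sum_mt^mg_m)$ of weight $m_0$ in the first factor is therefore $t^{m_0}G(t^s)$, where $G(t)=(1\ot\chi)(g_{m_0})$. If $w=m_0+sw'$, then $G$ is divisible by $t^{w'}$. Applying $1\ot\ell$ gives the claim.
\end{proof}

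\begin{lemma}\label{lem-AR}
Let $\Pi$ be a flat $L_A$-module such that each $\Pi/I_{p,h}$ with $h\geq1$ is $I$-adically separated. Then so is $N\ot_L\Pi$, for every finitely presented $LB$-comodule $N$ killed by $p$.
\end{lemma}
\begin{proof}
By Landweber's filtration theorem \cite{La}, such a comodule has a finite filtration whose quotients are shifts of the $L/I_{p,h}$. Consider the finitely presented comodules $U_j=L[\xi]/(\xi^j,[p](\xi))$. Multiplication by $[p](\xi)$ gives a free resolution $L[\xi]/\xi^{j-1}\to L[\xi]/\xi^j$ of $U_j$. Modulo $I_{p,h}$ this series begins with $v_h\xi^{p^h}$, so $\Tor_1^L(L/I_{p,h},U_j)$ consists of multiples of $\xi^{j-p^h}$ for large $j$. The tower $\Tor_1^L(N,U_j)$ is therefore pro-zero for every $N$ as in the statement.

The towers $L_A/I^j$ and $U_j^{\ot r}$ are pro-isomorphic. Let $N'\leq N$ be a finitely presented subcomodule. Applying the above to one tensor factor at a time, we see that the maps $N'\ot_LL_A/I^j\to N\ot_LL_A/I^j$ have pro-zero kernels. This remains true after tensoring with $\Pi$ over $L_A$. So the $I$-adic topology on $N\ot_L\Pi$ induces the $I$-adic topology on $N'\ot_L\Pi$. The claim follows by induction over the filtration.
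\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-line}]
Suppose that the modules $F_*/I_{p,h}$ are separated. The same then holds for $MU\wedge F$, because $MU_*MU$ is projective and the ideals $I$ and $I_{p,h}$ are invariant. As $F$ is a retract of $MU\wedge F$, we may assume that $F$ is flat.

The submodule $\bigcap_wt^wQ_t(F)$ is graded by homological degree, and $t$ acts bijectively on it. If it is nonzero, it contains a nonzero element of degree zero. By \eqref{eq-generic}, this has the form $\sum_{m=m_0}^{m_1}t^mg_m$, with $g_m\in\Gm^m\ot_LF_*$ and $g_{m_0}\neq0$. The map $\kappa\ot1$ sends it to zero in $(\Gm[t]/t^w)\ot_{L_A}F_*$ for every $w$. Lemma~\ref{lem-leading} is an inclusion between the kernels of two $L_A$-linear maps, so it persists after tensoring with the flat module $F_*$. Hence $g_{m_0}\in\bigcap_jI^j(\Gm^{m_0}\ot_LF_*)$, which contradicts Lemma~\ref{lem-AR}.

Conversely, suppose that $Q_t(F)$ is separated. Put $\gamma_h=b_1^{p+p^2+\dots+p^{h-1}}$, with $\gamma_1=1$. Then $I_{p,h}\gamma_h=0$ by induction: the coefficient of $x^{p^h}$ in $\gamma_h\,[p](f(x))=0$ is $v_h\gamma_{h+1}$. The elements $v_h^i\gamma_h$ are nonzero, as they belong to the allowable basis of \cite[Theorem 5.3]{RW}. Since $b_1$ is primitive for the coaction, the annihilator of $\gamma_h$ is invariant. An invariant ideal strictly containing $I_{p,h}$ contains a power of $v_h$, so $\gamma_h$ generates a subcomodule $L/I_{p,h}$. By Corollary~\ref{cor-fixed}, $F_*$ is Landweber exact over $L$. Thus $a\mapsto\gamma_h\ot a$ is an injection $F_*/I_{p,h}\to Q_t(F)$.

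It remains to show that the right action of $e_\al$ lands in $tQ_t(F)$. Choose a projective space with fixed points $\delta_0$ and $\delta_\al$ at which the coordinate $x$ restricts to $0$ and $e_\al$. Then
\[ e_\al z\ot c=(x\times z)\ot\big((\delta_\al-\delta_0)\times c\big). \]
The homology class $\delta_\al-\delta_0$ vanishes nonequivariantly, so it is divisible by $t$.
\end{proof}

\section{Projectivity}\label{sec-proj}

Let $M$ be the colimit of a sequence of finitely generated free modules $M_j$. By a theorem of Raynaud and Gruson \cite[Part II]{RG}, $M$ is projective if and only if the tower of duals $M_j^\vee$ satisfies the Mittag-Leffler condition. We use this to reduce projectivity to a question about lines. Put $R=\Bbbk\ot L_A$.

\begin{proposition}\label{prop-glue}
A countable flat graded $R$-module $M$ is projective if the following hold.
\begin{itemize}
\item[(a)] $M/IM$ is projective over $R/I$.
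\item[(b)] $W_B^{-1}M$ is projective over $W_B^{-1}R$ for each $B\neq1$.
\item[(c)] $k[t]\ot_RM$ is $t$-adically separated for each line $R\to k[t]$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $M=\colim_jM_j$ as above, and let $N_j$ be the image of $M_j^\vee$ in $M_0^\vee$. As the sequence can be started anywhere, it suffices to show that the chain $N_j$ stabilises. The finitely many open sets $\spec(W_B^{-1}R)$ with $B\neq1$ cover the complement of $V(I)$. By (b), there is thus a $j$ such that each $D_i=N_j/N_i$ with $i\geq j$ is killed by some power of $I$.

By (a) and flatness, $M/I^nM$ is projective over $R/I^n$. So for each $n$ the tower $D_i/I^nD_i$ is eventually constant. It remains to find one $n$ with $I^nD_i=0$ for all $i$. The $D_i$ are all quotients of $M_j^\vee$, and $I$ is generated in degree $-2$. It therefore suffices to bound their degrees below, uniformly in $i$. Each $D_i$ is finitely generated over $\Bbbk\ot L$, so its lowest degree is that of $\overline D_i=D_i/L_{>0}D_i$.

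Let $\overline R$ be the graded limit of the rings $R/(I^n,L_{>0})$. It is generated over $\Bbbk$ by finitely many Euler classes, and these are killed by $|A|$. The tower $\overline D_i$ is eventually constant in each degree. Its graded limit $\overline D$ is a quotient of $N_j$ and a finitely generated $\overline R$-module.

Suppose that $\overline D$ is not bounded below. Its support in $\operatorname{Proj}\overline R$ then contains a closed point, which has finite residue field. This gives a line $\overline R\to k[t]$ and a nonzero homogeneous linear map $\mu\colon\overline D\to k[t]$. The composite $M_j^\vee\to\overline D\to k[t]$ is an element $m\in k[t]\ot M_j$.

The image of $N_i$ in $\overline D$ lies in the kernel of $\overline D\to\overline D_i$. This kernel is concentrated in degrees that tend to $-\infty$ with $i$. So the image of $m$ in $k[t]\ot M$ is divisible by every power of $t$. By (c), $m$ vanishes in some $k[t]\ot M_i$. Then $N_j\to\overline D\to k[t]$ factors through the $I$-power torsion module $D_i$. It is therefore zero, which is a contradiction.
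\end{proof}

The next lemma is essentially due to Hopkins and Hunton \cite{HH}.

\begin{lemma}\label{lem-HH}
Let $A=1$, and let $F$ be exact with $F_*$ free over $\Bbbk$. Then $H_*(\uF_0;\Bbbk)$ is a polynomial algebra on even generators over the group ring $\Bbbk[\pi_0F]$. Consequently $\Bbbk\ot MU_*\uF_0$ and its indecomposables are free over $\Bbbk\ot L$.
\end{lemma}
\begin{proof}
For $m>0$, the $L$-module $\bigoplus_dQH_{2m}(\underline{MU}_{2d};\Z)$ is finitely generated, by monomials in the $b_i$. The Hurewicz map to it is a rational isomorphism, so its cokernel has bounded exponent. By Proposition~\ref{prop-Q}, the same holds for $\pi_{2m}F\to QH_{2m}(\uF_0;\Bbbk)$. The target is torsion-free by Proposition~\ref{prop-odd}, so it embeds in $\pi_{2m}F$ and is free. Lifting bases gives a surjection from a polynomial algebra to the homology of the identity component. This is a rational isomorphism, and hence is injective. The last claim follows from the Atiyah--Hirzebruch spectral sequence.
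\end{proof}

\begin{lemma}\label{lem-hopf}
Let $F$ be as in Theorem~\ref{thm-proj} and satisfy (i) and (ii). For every line $R\to k[t]$, the algebra $H=k[t]\ot_{L_A}MU_*\uF_0$ is $t$-adically separated.
\end{lemma}
\begin{proof}
We may assume that $v$ is injective. The Hopf algebra $H$ is flat over $k[t]$, with
\[ H/t=H_*(\uF_0;k),\qquad H':=H/(t-1)=H_*(\uF_0^A;k). \]
Put $D=\bigcap_nt^nH$. Then $H/D$ is countable, graded, torsion-free and separated. Its saturated graded submodules of finite rank are finitely generated, because a separated filtration of a finite-dimensional vector space reaches zero. So $H/D$ is free. Its tensor square is then separated, which shows that $D$ is a Hopf ideal. Also $H/t$ is a domain by Lemma~\ref{lem-HH}, so $H/D$ is a domain.

Let $D'$ be the image of $D$ in $H'$, and let $J$ be the augmentation ideal of $H'$. Theorem~\ref{thm-line} shows that $D$ maps to zero in $QH$, so $D'\leq J^2$. The Hopf algebra $H'/D'$ is the degree zero part of $(H/D)[t^{-1}]$, so it is reduced. As $k$ is perfect, it is a directed union of smooth Hopf algebras. The composite of the surjections
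\[ \operatorname{Sym}(J/J^2)\to\operatorname{gr}_JH'\to\operatorname{gr}_J(H'/D') \]
is therefore an isomorphism. Hence $D'\leq\bigcap_nJ^n$.

Now $H'$ is polynomial over $k[\pi_0^AF]$. The group $\pi_0^AF$ is free over $\Bbbk$, in which $p$ is not invertible, so it is residually a finite $p$-group. Thus $\bigcap_nJ^n=0$. So $D'=0$, and $D=0$ because $H$ is graded and torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-proj}]
Theorem~\ref{thm-main}(a), applied to $\lambda^BF$, gives
\begin{equation}\label{eq-loc}
 W_B^{-1}MU_*\uF_n=W_B^{-1}L_A\ot_{L_{A/B}}(MU_{A/B})_*(\uF_n^B).
\end{equation}
The same formula holds for indecomposables when $n$ is even.

Assume (i) and (ii). These conditions pass to restrictions and to $\lambda^BF$. We use induction on $|A|$, applying Proposition~\ref{prop-glue} to $\Bbbk\ot MU_*\uF_{2d}$ and to its indecomposables. Condition (a) is Lemma~\ref{lem-HH}, and (b) follows from \eqref{eq-loc} by induction. Condition (c) is Lemma~\ref{lem-hopf} and Theorem~\ref{thm-line}. Both modules are therefore projective, and Proposition~\ref{prop-odd} covers the odd spaces.

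Conversely, suppose that all the modules $\Bbbk\ot MU_*\uF_n$ are projective. This property passes to subgroups by base change. We claim that it also passes to $\lambda^BF$. By \cite{Ha}, $L_A$ classifies $A$-equivariant formal groups with a coordinate. Apply the pushout construction of \cite[Section 10]{St} to the universal $A/B$-equivariant formal group, and extend the coordinate by $1$ on the new components. This gives an ungraded ring map $W_B^{-1}L_A\to L_{A/B}$ that is left inverse to inflation. Base change of \eqref{eq-loc} along it proves the claim.

In particular every $H_*(\uF_n^B;\Bbbk)$ is free. Taking $H_1$ for odd $n$ gives (i). For (ii), we may assume that $p$ divides $|B|$ and is not invertible in $\Bbbk$. Pass to the group $B/pB$ and the spectrum $\lambda^{pB}F$, and choose a line with $v$ injective. By Proposition~\ref{prop-odd}, the module $Q_t(\lambda^{pB}F)$ is projective over $k[t]$, and so is separated. Theorem~\ref{thm-line} now gives (ii).
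\end{proof}

\begin{example}\label{eg-ell}
Let $|A|$ be odd, let $\Bbbk=\Z[1/2]$, and let $g\in\Bbbk[u]$ be monic. Consider the Legendre curve $\mathcal E$ over $S=\spec\Bbbk[u,1/(u(1-u)g)]$. Strickland \cite[Section 7.2]{St} constructs from it an equivariant formal group with a coordinate. By \cite{Li}, this is realised by a periodic exact spectrum $F$ with $\spec(\pi_0^BF)=\Hom(B^*,\mathcal E)$. These schemes are finite and flat over $S$, and $\CO_S$ is free over $\Bbbk$, so (i) holds.

Condition (ii) is automatic for $h\geq2$, since $J_p$ is nilpotent over the supersingular locus. For $h=1$, Krull's intersection theorem shows that it holds if and only if the closure of every associated point of $\Hom(B^*,\mathcal E)_{\F_p}$ meets $V(J_p)$. Each such closure maps onto the irreducible curve $S_{\F_p}$. So the condition holds if that curve has a supersingular point. If it has none and $p$ divides $|B|$, then $V(J_p)$ is a proper open and closed subset, and the condition fails.

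Thus the spaces of $F$ all have projective homology over $\Bbbk\ot L_A$ if and only if $S$ contains a supersingular point at each prime dividing $|A|$. This holds for $g=1$. It fails when $g=\sum_i\binom{(p-1)/2}{i}^2u^i$ is the Hasse polynomial for such a prime $p$.
\end{example}

\begin{example}
For $F=KU_A$, condition (i) is clear, and (ii) holds because $J_p$ is nilpotent modulo $p$.

For $F=MU_A$, condition (i) holds because $L_B$ is free over $L$. To check (ii) we may take $B=A$. Let $y\neq0$ in $L_A/I_{p,h}$. This ring is free over the domain $L/I_{p,h}$, so $y$ is nonzero in the localisation at some prime $\mathfrak q$ lying over $I_{p,h}$. Define $C$ by $\ann(C)=\{\al:e_\al\in\mathfrak q\}$, and put $C'=C\cap pA$. Let $\widehat E$ be Morava $E$-theory of height at least $h+\operatorname{rank}A$. Let $E$ be the oriented theory
\[ E^*Y=\widehat E^*\big((\phi^{C'}Y)_{h(A/C')}\big) \]
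of \cite[Section 11]{St}. The same formula extends it to a torus containing $A$, so it is exact by Proposition~\ref{prop-exact}.

The geometric points of $\pi_0\phb^CE$ are embeddings of $(C/C')^*$ in geometric fibres of the Lubin--Tate $p$-divisible group. There is such a point at which the connected part has height $h$, because the \'etale part then has height at least $\operatorname{rank}A$. By \eqref{eq-fibre} and Lazard's classification by height, the flat $L_A$-algebra $MU_*E$ has a point over $\mathfrak q$. So $y$ is nonzero in $MU_*E/I_{p,h}$, which is projective over $E_*/I_{p,h}$. Finally, $E_0$ is a Noetherian local ring whose maximal ideal contains the Euler classes of the characters of order $p$. Krull's theorem gives $y\notin\bigcap_jJ_p^j$, as required.
\end{example}

\end{document}
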